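\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Sharp bounds for angular operators and spectra]
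{Sharp bounds for angular operators and spectra of self-adjoint block operator matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study essentially self-adjoint operator matrices with diagonal entries $A\ge m$ and $C\le c$, whose spectra may overlap. For every $\alpha>c$ the spectral subspace of $[\alpha,\infty)$ is shown to be the graph of a bounded operator $K_\alpha$, with $\|K_\alpha\|^2\le\max\{1,(\alpha-m)/(\alpha-c)\}$. No spectral gap and no bound on the off-diagonal entry are needed, and the estimate is sharp. The codimension of the domain of $K_\alpha$ is the negative index of the Schur complement. For a relatively bounded off-diagonal entry we find the best bound for $K_\alpha$ and the smallest enclosure for the spectrum. Riesz and Bari bases of first components of eigenvectors are obtained without conditions on the spacing of the eigenvalues.
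\end{abstract}
\maketitle

\section{Introduction}

Let $\cH_1$ and $\cH_2$ be Hilbert spaces. We are given self-adjoint operators $A$ in $\cH_1$ and $C$ in $\cH_2$ with
\[
m:=\inf\sigma(A)>-\infty,\qquad c:=\sup\sigma(C)<\infty,
\]
and a closed, densely defined operator $B$ from $\cH_2$ to $\cH_1$. Put $\cD_1=\Dom(A)\cap\Dom(B^*)$ and $\cD_2=\Dom(B)\cap\Dom(C)$. Our only further standing assumption is that
\begin{equation}\label{matrix}
\cM_0=\begin{pmatrix}A&B\\B^*&C\end{pmatrix},\qquad\Dom(\cM_0)=\cD_1\times\cD_2,
\end{equation}
is essentially self-adjoint; see \cite{T} for the general theory. We write $\cM$ for its closure, $\cE$ for the spectral measure of $\cM$, and $\ft$ for the closed form of $A$. The spectral subspace of a self-adjoint operator $H$ for a set $\Delta$ is denoted by $\cL_\Delta(H)$. Dimensions take values in $\mathbb{N}_0\cup\{\infty\}$. Some results use the condition that, with constants $a\ge0$ and $b\in\mathbb{R}$,
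\begin{equation}\label{ab}
\Dom(\ft)\subset\Dom(B^*),\qquad\|B^*x\|^2\le a\ft[x]+b\|x\|^2\quad\text{for }x\in\Dom(\ft).
\end{equation}
It is assumed only where stated, and it implies $a\mu+b\ge0$ for $\mu\ge m$.

Our starting point is the work of Strauss \cite{S}. He assumes \eqref{ab}, and that $\cM_0$ is top-dominant ($\Dom(B)$ is a core for $C$) or diagonally-dominant ($\Dom(|C|^{1/2})\subset\Dom(B)$). Such matrices are essentially self-adjoint; see \cite[Section 1]{S} and \cite{KLT}. For $\lambda\in\sigma(\cM)$ with $\dist[\lambda,\sigma(C)]>a$, in a region where the Schur complement describes $\sigma(\cM)$, he proves
\begin{equation}\label{old}
\dist[\lambda,\sigma(A)]\,\big(\dist[\lambda,\sigma(C)]-a\big)\le|a\lambda+b|;
\end{equation}
see \cite[Theorem 2.1]{S}. In Section 2 we replace \eqref{old} by the smallest enclosure which depends only on $\sigma(A)$, $\sigma(C)$, $a$ and $b$. It holds on the whole real line. Its part in $(c,\infty)$ is related to the eigenvalue bounds recalled in \cite[Section 2]{S}, and to the result of Langer and Strauss \cite{LS} on spectral gaps under non-negative perturbations.

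Section 3 contains the main results. We look for angular operators $K_c$ and $K_\alpha$, $\alpha>c$, from $\cH_1$ to $\cH_2$ such that
\begin{equation}\label{graph}
\begin{aligned}
\cL_{(c,\infty)}(\cM)&=\{(x,K_cx)^T:x\in\Dom(K_c)\},\\
\cL_{[\alpha,\infty)}(\cM)&=\{(x,K_\alpha x)^T:x\in\Dom(K_\alpha)\}.
\end{aligned}
\end{equation}
(The operators in \cite{S} belong to $(\alpha,\infty)$, and so are restrictions of ours.) In the separated case $c\le m$, contractive angular operators are known to exist in great generality; see \cite{AL,LT,GKMSV,T}. The separation is relaxed in \cite{MS}, for bounded $C$ and certain $\alpha<m$, and perturbations of operators with a spectral gap are treated in \cite{Cu}. For bounded entries with arbitrary overlap, Langer, Markus, Matsaev and Tretter \cite{LMMT} obtain angular operators for intervals in $\rho(C)$, and describe a complement of their domains. For the unbounded matrices of \cite{S} with $C$ bounded, a bounded angular operator is found in \cite[Theorem 3.1]{S} when $c<\alpha\in\rho(\cM)\cap\rho(A)$ and
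\[
\frac{a}{\alpha-c}+\frac{|a\alpha+b|}{\dist[\alpha,\sigma(A)](\alpha-c)}<\frac12 .
\]
In \cite[Theorem 3.4]{S} it is found for all sufficiently large $\alpha$, provided $A$ is unbounded and $\rho(\cM)$ meets $(c+2a,\infty)$. It is then extended across finitely many eigenvalues.

We remove all these hypotheses, together with \eqref{ab}. Under the standing assumptions alone, $K_c$ exists and for every $\alpha>c$ we have
\begin{equation}\label{summary}
\|K_\alpha\|^2\le\max\Big\{1,\frac{\alpha-m}{\alpha-c}\Big\},\qquad
\codim\Dom(K_\alpha)=\dim\cL_{(-\infty,0)}(S(\alpha)),
\end{equation}
where $S$ is the Schur complement (Theorems \ref{main} and \ref{codim}). The bound is attained. Under \eqref{ab} we determine the best bound in terms of $m,c,a,b,\alpha$ (Theorem \ref{tan}), and we also treat intervals in gaps of $\sigma(C)$ (Theorem \ref{gap}). For $a=0$ these estimates reduce to the operator norm $\tan\Theta$ and $\tan2\Theta$ bounds of Davis and Kahan \cite{DK} and of Kostrykin, Makarov and Motovilov \cite[Theorem 2]{KMM}.

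In Section 4 the operator $A$ has compact resolvent, with eigenvalues $\mu_n$. The Riesz basis property of \cite[Corollary 4.1]{S} then holds without further assumptions. Under \eqref{ab} the basis is quadratically close to an orthonormal basis if $\sum(1+|\mu_n|)^{-2}<\infty$, and this condition is sharp. In \cite[Corollary 4.4]{S} closeness to the eigenvectors of $A$ themselves is derived from the much stronger condition $\sum(\mu_{n+1}-\mu_n)^{-2}<\infty$; we show that for this particular orthonormal system the stronger condition is needed. Section 5 gives two examples.

\subsection{Schur complements and model matrices}

We need the Schur complement without \eqref{ab}. For $\alpha>c$ let $\Pi$ be the orthogonal projection onto the closure of $(\alpha-C)^{1/2}\cD_2$, and let $T_\alpha x=\Pi(\alpha-C)^{-1/2}B^*x$ for $x\in\cD_1$. Then
\begin{equation}\label{T}
\ip{T_\alpha x}{(\alpha-C)^{1/2}y}=\ip{x}{By}\quad\text{for }y\in\cD_2 .
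\end{equation}
Hence $\Dom(T_\alpha^*)$ contains $(\alpha-C)^{1/2}\cD_2$ as well as the kernel of $\Pi$, and $T_\alpha$ is closable. We use the same symbol for the closure, for which \eqref{T} remains true. The form
\begin{equation}\label{schur}
\fs_\alpha[x]=\ft[x]-\alpha\|x\|^2+\|T_\alpha x\|^2,\qquad x\in\cD_1,
\end{equation}
is a restriction of a closed semibounded form on $\Dom(\ft)\cap\Dom(T_\alpha)$. Its closure, again called $\fs_\alpha$, is therefore given by the same formula. The Schur complement $S(\alpha)$ is the self-adjoint operator associated with $\fs_\alpha$, and we set
\[
\kappa(\alpha)=\dim\cL_{(-\infty,0)}(S(\alpha)).
\]
For $x\in\cD_1$, $\fs_\alpha[x]$ is the supremum over $y\in\cD_2$ of the quadratic form of $\cM_0-\alpha$ at $(x,y)^T$, a construction familiar from \cite{DES}. In the cases considered in \cite{S}, $\cD_2$ is a core for $C$, so $\Pi=I$ and $S(\alpha)$ is the operator used there.

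Sharpness will be shown with countable orthogonal sums of finite Hermitian block matrices, with $A$, $B$, $C$ taken on their maximal domains. Such an $\cM_0$ is symmetric and has an orthonormal basis of eigenvectors, so it is essentially self-adjoint. It satisfies \eqref{ab} if every summand does. For $\lambda,\gamma,k\in\mathbb{R}$ the matrix
\begin{equation}\label{model}
N(\lambda,\gamma,k)=\begin{pmatrix}\lambda-k^2(\lambda-\gamma)&k(\lambda-\gamma)\\k(\lambda-\gamma)&\gamma\end{pmatrix}
\end{equation}
has the eigenvalue $\lambda$ with eigenvector $(1,k)^T$. It satisfies \eqref{ab} if and only if
\begin{equation}\label{modelab}
k^2(\lambda-\gamma)(\lambda-\gamma+a)\le a\lambda+b .
\end{equation}

\section{Spectral enclosures}

Assuming \eqref{ab}, let $\Omega$ be the closure of the set of $\lambda\in\mathbb{R}$ such that
\begin{equation}\label{omega}
0\le(\lambda-\mu)(\lambda-\gamma)\le a\mu+b\quad\text{for some }\mu\in\sigma(A),\ \gamma\in\sigma(C).
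\end{equation}
Note that $\sigma(A)\cup\sigma(C)\subset\Omega$.

\begin{thm}\label{encl}
If \eqref{ab} holds, then $\sigma(\cM)\subset\Omega$.
\end{thm}
\begin{proof}
Let $\lambda\in\mathbb{R}\setminus\Omega$ and choose $\varepsilon>0$ with $[\lambda-\varepsilon,\lambda+\varepsilon]\cap\Omega=\emptyset$. Let $E_+$ and $E_-$ be the spectral projections of $A$ for $(\lambda,\infty)$ and $(-\infty,\lambda)$. On $\Dom(\ft)$ put $\|x\|_\lambda=\||A-\lambda|^{1/2}x\|$ and
\[
\fr(x,w)=\ft(x,w)-\lambda\ip{x}{w}-\ip{(C-\lambda)^{-1}B^*x}{B^*w}.
\]
We claim that there is a $\delta>0$ with
\begin{equation}\label{signs}
\fr[E_+x]\ge\delta\|E_+x\|_\lambda^2,\qquad\fr[E_-x]\le-\delta\|E_-x\|_\lambda^2 .
\end{equation}
The first inequality is clear if $\sigma(C)\cap(\lambda,\infty)$ is empty. Otherwise let $\gamma$ be the least element of this set, so that $(C-\lambda)^{-1}\le(\gamma-\lambda)^{-1}$. If $\lambda<\mu\in\sigma(A)$, then $\mu$ and $\gamma$ exceed $\lambda+\varepsilon$. Since $\lambda+\varepsilon\notin\Omega$,
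\[
a\mu+b<(\mu-\lambda-\varepsilon)(\gamma-\lambda-\varepsilon)\le(\mu-\lambda)(\gamma-\lambda-\varepsilon).
\]
By \eqref{ab} and the spectral theorem, $\|B^*E_+x\|^2\le(\gamma-\lambda-\varepsilon)\|E_+x\|^2_\lambda$. This gives the first inequality with $\delta=\varepsilon/(\gamma-\lambda)$. The second is clear if $\sigma(C)\cap(-\infty,\lambda)$ is empty. Otherwise let $\gamma$ be its greatest element. Then $-(C-\lambda)^{-1}\le(\lambda-\gamma)^{-1}$, and $\lambda-\varepsilon\notin\Omega$ gives $\|B^*E_-x\|^2\le(\lambda-\gamma-\varepsilon)\|E_-x\|_\lambda^2$ in the same way. This proves \eqref{signs}.

Now let $(\cM_0-\lambda)(x,y)^T=(f,g)^T$ and $w=E_+x-E_-x$. We have $y=(C-\lambda)^{-1}(g-B^*x)$, and therefore
\[
\delta\|x\|_\lambda^2\le\fr[E_+x]-\fr[E_-x]=\Re\fr(x,w)
=\Re\big(\ip{f}{w}-\ip{(C-\lambda)^{-1}g}{B^*w}\big).
\]
Both $\|\cdot\|$ and $\|B^*\cdot\|$ are dominated by $\|\cdot\|_\lambda$, and $\|w\|_\lambda=\|x\|_\lambda$. Hence $\|x\|_\lambda$, and with it $\|x\|+\|y\|$, is at most a constant times $\|f\|+\|g\|$. As $\cM$ is self-adjoint and is the closure of $\cM_0$, we obtain $\lambda\in\rho(\cM)$.
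\end{proof}

From \eqref{omega} we get $|\lambda-\mu|(|\lambda-\gamma|-a)\le|a\lambda+b|$, so the theorem contains \eqref{old}. For $\lambda>c$, \eqref{omega} gives $\mu\le\lambda$ and $(\lambda-\mu)(\lambda-c)\le a\mu+b$. Since the following union is closed, we deduce that
\[
\sigma(\cM)\cap(c,\infty)\subset\bigcup_{\mu\in\sigma(A)}\bigg[\mu,\ \frac{\mu+c}{2}+\sqrt{\Big(\frac{\mu-c}{2}\Big)^2+a\mu+b}\,\bigg].
\]
For large $\mu$ these intervals are close to $[\mu,\mu+a]$, whereas \eqref{old} gives intervals close to $[\mu-a,\mu+a]$. No further improvement is possible.

\begin{prop}
Let $\Sigma_1,\Sigma_2\subset\mathbb{R}$ be closed and non-empty, with $\Sigma_1$ bounded below and $\Sigma_2$ bounded above. Let $a\ge0$ and $a\min\Sigma_1+b\ge0$. There is a matrix satisfying \eqref{ab} with $\sigma(A)=\Sigma_1$, $\sigma(C)=\Sigma_2$ and $\sigma(\cM)=\Omega$.
\end{prop}
\begin{proof}
Consider the triples $(\lambda,\mu,\gamma)\in\mathbb{R}\times\Sigma_1\times\Sigma_2$ which satisfy the inequalities in \eqref{omega}. Every pair $(\mu,\gamma)$ occurs, with $\lambda=\mu$. For each triple the matrix $\big(\begin{smallmatrix}\mu&\tau\\\tau&\gamma\end{smallmatrix}\big)$ with $\tau^2=(\lambda-\mu)(\lambda-\gamma)$ satisfies \eqref{ab} and has the eigenvalue $\lambda$. Take the orthogonal sum over a countable dense set of triples.
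\end{proof}

\section{Graph invariant subspaces}

The following lemma builds on the method of Langer and Tretter \cite{LT}, in which accretivity with respect to an indefinite inner product yields angular operators; see also \cite{Cu}. When $m<c$, accretivity is no longer available. We keep the defect in a Lyapunov inequality, which can be solved exactly.

\begin{lem}\label{lyap}
Let $P$ and $Q=I-P$ be orthogonal projections in $\cH_1\times\cH_2$. Suppose that for some $p,q\in\mathbb{R}$
\begin{equation}\label{J}
\Re\ip{\cM u}{(P-Q)u}\ge p\|Pu\|^2-q\|Qu\|^2\quad\text{for all }u\in\Dom(\cM_0).
\end{equation}
Then $\sigma(\cM)\cap(q,\infty)\subset[p,\infty)$, and
\begin{equation}\label{weight}
\|Pu\|^2\ge\int\frac{\lambda-q}{2\lambda-p-q}\,d\ip{\cE_\lambda u}{u}\quad\text{for all }u\in\cL_{(q,\infty)}(\cM).
\end{equation}
\end{lem}
\begin{proof}
Inequality \eqref{J} extends to $\Dom(\cM)$ by closure. If $q<\lambda<p$, it gives
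\[
\Re\ip{(\cM-\lambda)u}{(P-Q)u}\ge\min\{p-\lambda,\lambda-q\}\|u\|^2,
\]
so $\lambda\in\rho(\cM)$. Thus $2\lambda-p-q\ge\lambda-q>0$ on $\sigma(\cM)\cap(q,\infty)$, and the integrand in \eqref{weight} has values in $(0,1]$ there.

Let $q<\alpha<\beta<\infty$ and $\cL=\cL_{[\alpha,\beta]}(\cM)$. Consider the bounded self-adjoint operators
\[
\Lambda=\cM|_{\cL},\qquad H=\cE([\alpha,\beta])P|_{\cL},\qquad Z=\Lambda-\frac{p+q}{2}\ge\frac{\alpha-q}{2}
\]
in $\cL$. For $u\in\cL$ the left-hand side of \eqref{J} is $\Re\ip{\Lambda u}{(2H-I)u}$. Hence $\Lambda H+H\Lambda-\Lambda\ge pH-q(I-H)$, that is,
\[
ZH+HZ\ge\Lambda-q .
\]
We integrate the derivative of $-e^{-tZ}He^{-tZ}$ and use that $Z$ commutes with $\Lambda$:
\[
H=\int_0^\infty e^{-tZ}(ZH+HZ)e^{-tZ}\,dt\ge\int_0^\infty(\Lambda-q)e^{-2tZ}\,dt=(\Lambda-q)(2Z)^{-1}.
\]
This is \eqref{weight} for $u\in\cL$. The union of these subspaces is dense in $\cL_{(q,\infty)}(\cM)$, and both sides of \eqref{weight} are continuous in $u$.
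\end{proof}

We denote by $P_1$ and $P_2$ the orthogonal projections onto $\cH_1\times\{0\}$ and $\{0\}\times\cH_2$, and identify these subspaces with $\cH_1$ and $\cH_2$.

\begin{thm}\label{main}
Every $u=(x,y)^T\in\cL_{(c,\infty)}(\cM)$ satisfies
\begin{equation}\label{mainweight}
\|x\|^2\ge\int\frac{\lambda-c}{2\lambda-m-c}\,d\ip{\cE_\lambda u}{u}.
\end{equation}
There exist closed operators $K_c$ and $K_\alpha$, $\alpha>c$, which satisfy \eqref{graph}. Each $K_\alpha$ with $\alpha>c$ is bounded, has closed domain, and
\begin{equation}\label{mainbound}
\|K_\alpha\|^2\le\max\Big\{1,\frac{\alpha-m}{\alpha-c}\Big\}.
\end{equation}
\end{thm}
\begin{proof}
For $u=(x,y)^T\in\Dom(\cM_0)$ the number $\ip{By}{x}-\ip{B^*x}{y}$ is purely imaginary, so
\[
\Re\ip{\cM u}{(P_1-P_2)u}=\ip{Ax}{x}-\ip{Cy}{y}\ge m\|x\|^2-c\|y\|^2 .
\]
Lemma \ref{lyap} gives \eqref{mainweight}, with an integrand which is positive on $\sigma(\cM)\cap(c,\infty)$. Thus for $u\in\cL_{(c,\infty)}(\cM)$, $x=0$ implies $u=0$. The closed subspaces in \eqref{graph} are therefore graphs of closed operators. Let $\omega$ be the right-hand side of \eqref{mainbound}. For $\lambda\ge\alpha$ the reciprocal of the integrand is $1+(\lambda-m)/(\lambda-c)\le1+\omega$. Hence $\|u\|^2\le(1+\omega)\|x\|^2$ on $\cL_{[\alpha,\infty)}(\cM)$, which is \eqref{mainbound}. Finally, a closed bounded operator has closed domain.
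\end{proof}

To find $\Dom(K_\alpha)$ we move a part of $\cH_1$ into the second component and apply Lemma \ref{lyap} once more.

\begin{prop}\label{split}
Let $\alpha>c$ and $\varepsilon>0$. Let $\cF$ be a closed subspace of $\cH_1$ with $\cF\subset\Dom(\fs_\alpha)$ and $\fs_\alpha[x]\le-\varepsilon\|x\|^2$ on $\cF$. Then $\cF\cap\Dom(K_\alpha)=\{0\}$. If also $\fs_\alpha\ge0$ on $\cF^\perp\cap\Dom(\fs_\alpha)$, then $\cH_1=\cF\dotplus\Dom(K_\alpha)$.
\end{prop}
\begin{proof}
After subtracting $\alpha$ from $A$ and $C$ we may assume that $c<\alpha=0$. Write $\fs$, $T$, $K$ for $\fs_0$, $T_0$, $K_0$. On $\Dom(\fs)\times\cD_2$ consider the symmetric form
\begin{equation}\label{form}
\fa[(x,y)^T]=\ft[x]+2\Re\ip{x}{By}+\ip{Cy}{y}=\fs[x]-\|Tx-(-C)^{1/2}y\|^2 ;
\end{equation}
the second equality follows from \eqref{T} and \eqref{schur}. The first expression shows that $\fa(u,w)=\ip{\cM u}{w}$ for $u\in\Dom(\cM_0)$ and $w\in\Dom(\fa)$.

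For $x\in\cF$ we have $\|Tx\|^2=\fs[x]-\ft[x]\le|m|\,\|x\|^2$. So for $y\in\cD_2$,
\[
|c|^{1/2}\|y\|\le\|Tx-(-C)^{1/2}y\|+|m|^{1/2}\|x\| .
\]
With \eqref{form} and the hypothesis on $\cF$, this yields an $\eta>0$ such that
\begin{equation}\label{neg}
\fa[w]\le-\eta\|w\|^2\quad\text{for all }w\in\cF\times\cD_2 .
\end{equation}
Let $P_\cF$ be the orthogonal projection of $\cH_1$ onto $\cF$. Let $P$ and $Q$ be the orthogonal projections onto $\cF^\perp\times\{0\}$ and $\cF\times\cH_2$. They leave $\Dom(\fa)$ invariant, so for $u\in\Dom(\cM_0)$
\[
\Re\ip{\cM u}{(P-Q)u}=\fa[Pu]-\fa[Qu]\ge m\|Pu\|^2+\eta\|Qu\|^2 .
\]
By Lemma \ref{lyap} with $p=m$ and $q=-\eta$, $P$ is bounded below on $\cL_{[0,\infty)}(\cM)$. Hence $I-P_\cF$ is bounded below on the closed subspace $\Dom(K)$. It follows that $\cF\cap\Dom(K)=\{0\}$ and that $\cF+\Dom(K)$ is closed.

Now suppose that $\fs\ge0$ on $\cF^\perp\cap\Dom(\fs)$. Let $v=(x,y)^T\in\Dom(\cM_0)$, $z\in\cD_2$ and $w=(-P_\cF x,z-y)^T$. By \eqref{neg},
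\[
\fa[v+w]\le\ip{\cM v}{v}+2\|Q\cM v\|\,\|w\|-\eta\|w\|^2\le\ip{\cM v}{v}+\eta^{-1}\|Q\cM v\|^2 .
\]
The range of $T$ lies in the closure of $(-C)^{1/2}\cD_2$. So by \eqref{form} the supremum of the left-hand side over $z$ is $\fs[x-P_\cF x]\ge0$. By closure we obtain
\begin{equation}\label{pos}
\ip{\cM v}{v}+\eta^{-1}\|Q\cM v\|^2\ge0\quad\text{for all }v\in\Dom(\cM).
\end{equation}
Since $\lambda+\lambda^2/\eta<0$ on $(-\eta,0)$, this interval lies in $\rho(\cM)$. Let $f\in\cH_1$ be orthogonal to $\cF+\Dom(K)$. Then $(f,0)^T\perp\cL_{[0,\infty)}(\cM)$, so $(f,0)^T=\cM v$ for some $v\in\cL_{(-\infty,-\eta]}(\cM)\cap\Dom(\cM)$. As $f\perp\cF$ we have $Q\cM v=0$, and \eqref{pos} gives $0\le\ip{\cM v}{v}\le-\eta\|v\|^2$. Hence $f=0$.
\end{proof}

For bounded entries, decompositions of the type \eqref{direct} below are due to \cite{LMMT}.

\begin{thm}\label{codim}
For every $\alpha>c$ we have $\codim\Dom(K_\alpha)=\kappa(\alpha)$. If the negative spectrum of $S(\alpha)$ does not accumulate at $0$, then
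\begin{equation}\label{direct}
\cH_1=\cL_{(-\infty,0)}(S(\alpha))\dotplus\Dom(K_\alpha).
\end{equation}
\end{thm}
\begin{proof}
As $S(\alpha)$ is bounded below, Proposition \ref{split} applies to $\cF_\varepsilon=\cL_{(-\infty,-\varepsilon]}(S(\alpha))$. If the negative spectrum does not accumulate at $0$, then $\cF_\varepsilon=\cL_{(-\infty,0)}(S(\alpha))$ for small $\varepsilon$, and both assertions follow. Otherwise $\codim\Dom(K_\alpha)\ge\sup_\varepsilon\dim\cF_\varepsilon=\infty=\kappa(\alpha)$.
\end{proof}

\begin{cor}\label{endpoint}
Suppose that $\kappa(\gamma)<\infty$ for some $\gamma>c$. Then $(c,\tilde c]\subset\rho(\cM)$ for some $\tilde c>c$, the operator $K_c$ is bounded, and $\kappa:=\codim\Dom(K_c)=\kappa(\tilde c)<\infty$. Moreover,
\begin{equation}\label{count}
\kappa(\alpha)=\kappa+\dim\cL_{(c,\alpha)}(\cM)\quad\text{for all }\alpha>c .
\end{equation}
\end{cor}
\begin{proof}
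Since $P_1$ is injective on $\cL_{(c,\infty)}(\cM)$, we have $\Dom(K_c)=P_1\cL_{(c,\alpha)}(\cM)\dotplus\Dom(K_\alpha)$. With Theorem \ref{codim} this gives \eqref{count}. In particular $\kappa$ and $\dim\cL_{(c,\gamma)}(\cM)$ are finite. Hence $\tilde c$ exists, and $K_c=K_{\tilde c}$.
\end{proof}

The next corollary extends the count in \cite[Theorem 2.4]{S} to all gaps of $\Omega$ above $c$.

\begin{cor}
Assume \eqref{ab}. If $\alpha<\beta$ belong to $(c,\infty)\setminus\Omega$, then
\[
\cH_1=\cL_{(-\infty,\alpha)}(A)\dotplus\Dom(K_\alpha)\quad\text{and}\quad\dim\cL_{(\alpha,\beta)}(\cM)=\dim\cL_{(\alpha,\beta)}(A).
\]
\end{cor}
\begin{proof}
Let $\cF=\cL_{(-\infty,\alpha)}(A)\subset\Dom(A)=\cD_1$, and let $\fr$ be as in \eqref{signs} with $\lambda=\alpha$. We have $\fs_\alpha\le\fr$ on $\cF$, and $\fs_\alpha\ge\ft-\alpha\ge0$ on $\cF^\perp\cap\Dom(\fs_\alpha)$. Proposition \ref{split} gives the decomposition at $\alpha$, and likewise at $\beta$. As $\alpha,\beta\in\rho(\cM)\cap\rho(A)$, both $P_1\cL_{(\alpha,\beta)}(\cM)$ and $\cL_{(\alpha,\beta)}(A)$ are then complements of $\cF\dotplus\Dom(K_\beta)$.
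\end{proof}

We turn to the improvement of \eqref{mainbound} under \eqref{ab}. As in \cite{DK}, we test with vectors which nearly realise the largest angle.

\begin{lem}\label{extremal}
Assume \eqref{ab}. Let $\Delta=[\omega-r,\omega+r]$, $\cL=\cL_\Delta(\cM)\ne\{0\}$ and $\vartheta=\|P_2|_{\cL}\|$. There exist $\lambda\in\Delta$ and $(x_n,y_n)^T\in\Dom(\cM_0)$ with $\|x_n\|^2\to1-\vartheta^2$, $\|y_n\|\to\vartheta$ and
\begin{gather}
\ip{Ax_n}{x_n}+\Re\ip{B^*x_n}{y_n}\to\lambda(1-\vartheta^2),\label{e1}\\
\Re\ip{B^*x_n}{y_n}+\ip{Cy_n}{y_n}\to\lambda\vartheta^2,\label{e2}\\
\limsup\|B^*x_n+(C-\omega)y_n\|\le r\vartheta,\label{e3}\\
\limsup\big(\|B^*x_n\|^2+a\Re\ip{B^*x_n}{y_n}\big)\le(a\lambda+b)(1-\vartheta^2).\label{e4}
\end{gather}
\end{lem}
\begin{proof}
The operator $G=\cE(\Delta)P_2|_\cL$ is non-negative with norm $\vartheta^2$. Choose unit vectors $v_n\in\cL$ with $(G-\vartheta^2)v_n\to0$. Passing to a subsequence, we may assume $\ip{\cM v_n}{v_n}\to\lambda\in\Delta$. Then $\|P_2v_n\|\to\vartheta$. The vectors $\cM v_n$ lie in $\cL$ and are bounded, so
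\[
\ip{\cM v_n}{P_2v_n}=\ip{\cM v_n}{Gv_n}\to\lambda\vartheta^2,\qquad\ip{\cM v_n}{P_1v_n}\to\lambda(1-\vartheta^2),
\]
and $\|P_2(\cM-\omega)v_n\|\le r\vartheta$. Choose $(x_n,y_n)^T\in\Dom(\cM_0)$ within $1/n$ of $v_n$ in the graph norm of $\cM$. Then \eqref{e1}--\eqref{e3} hold, and \eqref{e4} follows from \eqref{ab} and \eqref{e1}.
\end{proof}

For $\lambda>c$ with $\lambda\ge m$, and for $\alpha>c$, we set
\[
h(\lambda)=\min\Big\{\frac{\lambda-m}{\lambda-c},\ \frac{a\lambda+b}{(\lambda-c)(\lambda-c+a)}\Big\},\qquad
\nu(\alpha)=\sup_{\lambda\ge\max\{\alpha,m\}}h(\lambda).
\]
Observe that $\nu(\alpha)=O(1/\alpha)$ as $\alpha\to\infty$.

\begin{thm}\label{tan}
If \eqref{ab} holds, then $\|K_\alpha\|^2\le\nu(\alpha)$ for every $\alpha>c$. In particular, if $ac+b\ge0$, which is automatic when $m\le c$, then
\begin{equation}\label{tanbound}
\|K_\alpha\|^2\le\frac{a\alpha+b}{(\alpha-c)(\alpha-c+a)} .
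\end{equation}
\end{thm}
\begin{proof}
Apply Lemma \ref{extremal} to an interval $\Delta=[\alpha,\beta]$ with $\cL_\Delta(\cM)\ne\{0\}$. From \eqref{e2} and $C\le c$ we get $\liminf\Re\ip{B^*x_n}{y_n}\ge(\lambda-c)\vartheta^2$, and hence $\liminf\|B^*x_n\|\ge(\lambda-c)\vartheta$. Now \eqref{e1} and \eqref{e4} give
\[
(\lambda-c)\vartheta^2\le(\lambda-m)(1-\vartheta^2),\qquad(\lambda-c)(\lambda-c+a)\vartheta^2\le(a\lambda+b)(1-\vartheta^2).
\]
Thus $\vartheta<1$, $\lambda\ge m$ and $\vartheta^2/(1-\vartheta^2)\le h(\lambda)\le\nu(\alpha)$. So $\|y\|^2\le\nu(\alpha)\|x\|^2$ for all $(x,y)^T\in\cL_{[\alpha,\beta]}(\cM)$, and we let $\beta\to\infty$. The second term in $h(\lambda)$ equals $\big(a+\frac{ac+b}{\lambda-c}\big)/(\lambda-c+a)$. This is non-increasing if $ac+b\ge0$, which gives \eqref{tanbound}.
\end{proof}

\begin{thm}\label{gap}
Assume \eqref{ab}. Let $\Delta=[\alpha,\beta]$ be a compact interval whose distance $d$ from $\sigma(C)+[-a,0]$ is positive, and let $\cL_\Delta(\cM)\neq\{0\}$. Then $\cL_\Delta(\cM)$ is the graph of a bounded operator $K_\Delta$ from a closed subspace of $\cH_1$ to $\cH_2$, and
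\begin{equation}\label{gapbound}
\|K_\Delta\|^2\le\frac{a\beta+b}{d(d+a)} .
\end{equation}
\end{thm}
\begin{proof}
We use Lemma \ref{extremal} and its notation. For $\gamma\in\sigma(C)$ the midpoint of $[\gamma-a,\gamma]$ has distance at least $r+d+\frac a2$ from $\omega$. Hence $\|(C-\frac a2-\omega)y_n\|\ge(r+d+\frac a2)\|y_n\|$, and \eqref{e3} gives
\[
\liminf\|B^*x_n+\tfrac a2y_n\|\ge(d+\tfrac a2)\vartheta .
\]
Squaring and using \eqref{e4}, we obtain $d(d+a)\vartheta^2\le(a\lambda+b)(1-\vartheta^2)$ with $\lambda\le\beta$. So $\vartheta<1$, the operator $K_\Delta$ exists, and $\|K_\Delta\|^2=\vartheta^2/(1-\vartheta^2)$ satisfies \eqref{gapbound}.
\end{proof}

\begin{prop}\label{sharp}
The three bounds are sharp in the following sense.
\begin{enumerate}
\item Given $m,c\in\mathbb{R}$, there is a matrix for which equality holds in \eqref{mainbound} for all $\alpha>c$.
\item Given also $a\ge0$ and $b\ge-am$, there is a matrix satisfying \eqref{ab} for which $\|K_\alpha\|^2=\nu(\alpha)$ for all $\alpha>c$.
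\item Given $\Delta=[\alpha,\beta]$, $d>0$, $a\ge0$ and $b\ge-a\beta$, there is a matrix satisfying \eqref{ab} for which equality holds in \eqref{gapbound}.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(\lambda_j)$ be dense in $(c,\infty)\cap[m,\infty)$. Take the orthogonal sum of $\operatorname{diag}(m,c)$ and the matrices $N(\lambda_j,c,k_j)$ of \eqref{model}, with $k_j^2=(\lambda_j-m)/(\lambda_j-c)$ for (1) and $k_j^2=h(\lambda_j)$ for (2). Then $\min\sigma(A)=m$ and $C=c$, and \eqref{modelab} holds in case (2). Since $\|K_\alpha\|^2\ge k_j^2$ whenever $\lambda_j\ge\alpha$, (1) and (2) follow. For (3) take $N(\beta,\beta+a+d,k)$ with $k^2$ equal to the right-hand side of \eqref{gapbound}.
\end{proof}

\begin{rem}
The ranges of validity cannot be enlarged either. If $m<c$, then $K_c$ is unbounded in example (1). Next consider the orthogonal sum of $N(\lambda,\gamma,k)$ over $k\in\mathbb{N}$. Its eigenspace at $\lambda$ is not the graph of a bounded operator. For $\lambda>\gamma$ this shows that the semiboundedness of $A$ cannot be dropped from Theorem \ref{main}. For $\lambda\in[\gamma-a,\gamma]$ with $a\lambda+b\ge0$, the entry $A$ is bounded below and \eqref{modelab} holds. So the whole of $\sigma(C)+[-a,0]$ has to be avoided in Theorem \ref{gap}.
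\end{rem}

\section{Basis properties}

In this section $\dim\cH_1=\infty$ and $A$ has compact resolvent, with eigenvalues $\mu_1\le\mu_2\le\cdots$. Since $\fs_\alpha\ge\ft-\alpha$, we have $\kappa(\alpha)\le\#\{n:\mu_n<\alpha\}$. By Corollary \ref{endpoint}, $K_c$ is bounded, its domain has finite codimension $\kappa$, and the spectrum of $\cM$ in $(c,\infty)$ consists of eigenvalues $\lambda_1\le\lambda_2\le\cdots$ which tend to infinity. All eigenvalues are repeated according to multiplicity. Letting $\alpha\downarrow\lambda_n$ in \eqref{count} gives
\begin{equation}\label{lower}
\lambda_n\ge\mu_{\kappa+n}.
\end{equation}
Let $(x_n,K_cx_n)^T$ be corresponding orthonormal eigenvectors.

\begin{cor}\label{riesz}
The sequence $(x_n)$ is a Riesz basis of $\Dom(K_c)$, and for $(\beta_n)\in\ell^2$
\[
\sum\frac{\lambda_n-c}{2\lambda_n-m-c}|\beta_n|^2\le\Big\|\sum\beta_nx_n\Big\|^2\le\sum|\beta_n|^2 .
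\]
\end{cor}
\begin{proof}
The sequence is the image of an orthonormal basis under the isomorphism $P_1:\cL_{(c,\infty)}(\cM)\to\Dom(K_c)$. The inequalities are \eqref{mainweight} and $\|P_1\|\le1$.
\end{proof}

\begin{defn}
A basis $(x_n)$ of a Hilbert space is a \emph{Bari basis} if $\sum\|x_n-e_n\|^2<\infty$ for some orthonormal basis $(e_n)$; see \cite[Chapter VI]{GK}.
\end{defn}

Below, $K_c$ is regarded as an operator on the Hilbert space $\Dom(K_c)$. The passage from $x_n$ to $e_n$ is the classical symmetric orthonormalisation.

\begin{thm}\label{bari}
Assume \eqref{ab}. Then $K_c$ is compact, and its singular values satisfy $s_n(K_c)^2\le\nu(\lambda_n)$. The vectors $e_n=(I+K_c^*K_c)^{1/2}x_n$ form an orthonormal basis of $\Dom(K_c)$, and
\begin{equation}\label{baribound}
\sum_{n=1}^\infty\|x_n-e_n\|^2\le\frac14\sum_{n=1}^\infty\nu(\lambda_n)^2 .
\end{equation}
In particular, $(x_n)$ is a Bari basis of $\Dom(K_c)$ if
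\begin{equation}\label{HS}
\sum_{n=1}^\infty(1+|\mu_n|)^{-2}<\infty .
\end{equation}
Conversely, if $A$ violates \eqref{HS}, $a>0$ and $b\ge-am$, then there are $B$ and $C$ for which \eqref{ab} holds and $(x_n)$ is not a Bari basis.
\end{thm}
\begin{proof}
The subspace $\Dom(K_{\lambda_n})$ has codimension at most $n-1$ in $\Dom(K_c)$. By Theorem \ref{tan}, the restriction of $K_c$ to it has norm at most $\nu(\lambda_n)^{1/2}$, which tends to $0$. This gives compactness and the bound for $s_n(K_c)$. We have
\[
\ip{e_n}{e_j}=\ip{x_n}{x_j}+\ip{K_cx_n}{K_cx_j}=\delta_{nj},
\]
and $(e_n)$ is complete by Corollary \ref{riesz}. The left-hand side of \eqref{baribound} is therefore the squared Hilbert--Schmidt norm of $I-(I+K_c^*K_c)^{-1/2}$. Now \eqref{baribound} follows from $0\le1-(1+s^2)^{-1/2}\le s^2/2$. Under \eqref{HS} its right-hand side is finite, by \eqref{lower} and $\nu(\alpha)=O(1/\alpha)$.

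For the converse take $\cH_2=\cH_1$, $B=(aA+b)^{1/2}$ and $C=0$. Then $\cM$ is an orthogonal sum of $2\times2$ matrices, $\lambda_n\sim\mu_{\kappa+n}$, and
\[
\|K_cx_n\|^2/\|x_n\|^2=(a\mu_{\kappa+n}+b)/\lambda_n^2 .
\]
Hence $1-\|x_n\|\sim a/(2\mu_{\kappa+n})$, which is not square summable.
\end{proof}

One may ask whether \eqref{HS} could be relaxed by rescaling the $x_n$, or whether the $e_n$ could be taken to be eigenvectors of $A$. Both questions are answered by the top-dominant orthogonal sums of the matrices
\begin{equation}\label{three}
\left(\begin{array}{cc|c}\mu&0&\sqrt\mu\\0&\mu'&\sqrt{\mu'}\\\hline\sqrt\mu&\sqrt{\mu'}&0\end{array}\right),\qquad1\le\mu<\mu',
\end{equation}
which satisfy \eqref{ab} with $a=2$ and $b=0$. The positive eigenvalues of \eqref{three} are the roots of
\begin{equation}\label{secular}
1+\frac2\lambda=\frac1{\lambda-\mu}+\frac1{\lambda-\mu'}
\end{equation}
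in $(\mu,\mu')$ and $(\mu',\infty)$. The eigenvectors are $\big(\frac{\sqrt\mu}{\lambda-\mu},\frac{\sqrt{\mu'}}{\lambda-\mu'},1\big)^T$.

\begin{rem}
The exponent $2$ in \eqref{HS} cannot be increased even if rescaling is allowed. Take the sum of \eqref{three} with $\mu=\sqrt j$ and $\mu'=2\sqrt j$, $j\in\mathbb{N}$. Then $\sum\mu_n^{-p}<\infty$ for all $p>2$. By \eqref{secular} the two positive eigenvalues are $\mu+1+o(1)$ and $\mu'+1+o(1)$. The $\cH_1$-components of the above eigenvectors have inner product $-1$, and their norms are asymptotic to $\sqrt\mu$ and $\sqrt{\mu'}$. The squared cosine of the angle between them is thus asymptotic to $1/(2j)$, and is not summable. So no multiples of the $x_n$ are quadratically close to an orthonormal sequence.
\end{rem}

\begin{rem}
Let $A$ have simple eigenvalues $\mu_n\ge1$ with $\sum(\mu_{n+1}-\mu_n)^{-2}=\infty$. The series diverges over the even or over the odd $n$. For these $n$ couple $\mu=\mu_n$ and $\mu'=\mu_{n+1}$ as in \eqref{three}, leaving $\mu_1$ uncoupled if necessary. Put $g=\mu'-\mu$ and $t=(\lambda-\mu)/(\mu'-\lambda)$, where $\lambda$ is the root in $(\mu,\mu')$. Then \eqref{secular} reads $t^{-1}-t=g(1+2/\lambda)$, so $(1+3g)^{-1}\le t\le\min\{1,g^{-1}\}$. The angle $\theta$ between the $\cH_1$-component of the eigenvector and $(1,0)^T$ satisfies
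\[
(1+3g)^{-1}\le\tan\theta=t\sqrt{\mu'/\mu}\le t\sqrt{1+g}\le\sqrt2 .
\]
Every multiple of this component therefore has distance at least $\min\{\sin\theta,\cos\theta\}\ge3^{-1/2}(1+3g)^{-1}$ from every normalised eigenvector of $A$. These numbers are not square summable. Hence the summability condition in \cite[Corollary 4.4]{S} cannot be weakened as long as the comparison is made with the eigenvectors of $A$.
\end{rem}

\section{Examples from quantum mechanics and fluid dynamics}

Let $\cH_1=\cH_2=L^2(\mathbb{R}^3)^2$, let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and let $V$ be a bounded real potential with essential infimum $V_-$ and essential supremum $V_+$. The Dirac operator
\[
\cM=\begin{pmatrix}V+1&-i\sigma\cdot\nabla\\-i\sigma\cdot\nabla&V-1\end{pmatrix}
\]
is self-adjoint on $W^{1,2}(\mathbb{R}^3)^4$, and $m=V_-+1$, $c=V_+-1$. Condition \eqref{ab} fails, and the diagonal entries are not separated once $V_+-V_->2$. Theorem \ref{main} nevertheless applies.

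\begin{thm}
For every $\alpha>V_+-1$ and every $(x,y)^T\in\cL_{[\alpha,\infty)}(\cM)$,
\[
\|y\|^2\le\max\Big\{1,\frac{\alpha-V_--1}{\alpha-V_++1}\Big\}\|x\|^2 .
\]
\end{thm}

For the second example let $G\subset\mathbb{R}^\ell$ be a non-empty bounded open set. Let $V$ be a bounded Hermitian matrix function on $G$, and $W$ a bounded real function with essential supremum $c\ge0$. In $L^2(G)^\ell\times L^2(G)$ consider the matrix of Stokes type
\[
\cM_0=\begin{pmatrix}-\Delta+V&\operatorname{grad}\\-\operatorname{div}&W\end{pmatrix},
\]
where $-\Delta$ is the Dirichlet Laplacian and $B=\operatorname{grad}$ has domain $W^{1,2}(G)$. For $x\in W_0^{1,2}(G)^\ell$, extension by zero and the Fourier transform give $\|\operatorname{div}x\|\le\|\nabla x\|$. So \eqref{ab} holds with $a=1$ and $b=\|V\|_\infty$, and $\cM_0$ is top-dominant. Comparison with cubes inside and around $G$ shows that $\mu_n$ is of exact order $n^{2/\ell}$. For $\ell\ge2$ the gaps $\mu_{n+1}-\mu_n$ cannot tend to infinity, so \cite[Corollary 4.4]{S} does not apply. However, \eqref{HS} holds for $\ell\le3$. Theorem \ref{tan}, Corollary \ref{riesz} and Theorem \ref{bari} give the following.

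\begin{thm}
For every $\alpha>c$ the angular operator of the closure of $\cM_0$ satisfies
\[
\|K_\alpha\|^2\le\frac{\alpha+\|V\|_\infty}{(\alpha-c)(\alpha-c+1)} .
\]
The first components of orthonormal eigenvectors for the eigenvalues above $c$ form a Riesz basis of a closed subspace of finite codimension in $L^2(G)^\ell$. If $\ell\le3$, they form a Bari basis of this subspace.
\end{thm}

\end{document}
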